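\documentclass[12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\DeclareMathOperator{\e}{\mathrm{e}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[M\"obius orthogonality along squares]{A short proof of M\"obius orthogonality for digital functions along squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drmota, Mauduit, Rivat and Spiegelhofer showed that $g(n^2)$ is orthogonal to the M\"obius function whenever $g$ is strongly $b$-multiplicative of modulus $1$. We give a short, self-contained proof, which needs neither Fourier bounds for digital functions nor the theorem of Mauduit and Rivat on squares.
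\end{abstract}

\maketitle

\section{Introduction}

A bounded sequence $f$ is \emph{orthogonal} to the M\"obius function $\mu$ if
\[
\sum_{1\le n<N}\mu(n)f(n)=o(N).
\]
Sarnak~\cite{S} conjectured that zero entropy is sufficient for this. It is not necessary, and a simple example comes from the Thue--Morse sequence $t$. The subsequence $t(n^2)$ is normal~\cite{DMR}, hence of maximal entropy, and yet Drmota, Mauduit, Rivat and Spiegelhofer~\cite{DMRS} proved that it is orthogonal to $\mu$. Their theorem covers $g(n^2)$ for every strongly $b$-multiplicative function $g$ of modulus $1$.

For $g(n)$ itself, orthogonality follows from work of Indlekofer and K\'atai; see Konieczny~\cite{Ko} for an account and a generalization. Shubin~\cite{Sh} treated $t(\lfloor n^c\rfloor)$ for $1<c<2$. Drmota and Rivat~\cite{DR} obtained a prime number theorem for $g(n^2)$ when $b$ is prime and the Fourier transform of $g$ has small enough $L^1$-norm. For general $b$ and $g$, the only earlier proof that we know of is the original one.

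That proof has two substantial parts. The first is a uniform bound for the Fourier transform of $g(p^2n)\overline{g(q^2n)}$, obtained from a graph of carries and products of matrices. The second is the main theorem of Mauduit and Rivat~\cite{MR2018}, which turns such a bound into cancellation along squares. In this note we replace both by a direct argument. The cancellation comes from switching single digits between two values, and the only exponential sum to be estimated has a quadratic phase.

\subsection{Notation}
Let $\N=\{0,1,2,\ldots\}$, let $\U$ be the unit circle, and put $\e(x)=\exp(2\pi ix)$. We write $\E_{n<N}$ for the mean over the integers $0\le n<N$. The $j$-th base-$b$ digit after the point of a real number $x$ is $x_j=\lfloor b^jx\rfloor\bmod b$, for $j\ge1$. Constants implied by $O$ and $\ll$ are absolute.

\subsection{Main Result}
Let $t(n)\in\{0,1\}$ be the parity of the binary sum of digits of $n$. The two theorems that we reprove are the following.

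\begin{theorem}[\cite{DMRS}]\label{Th1}
As $N\to\infty$,
\[
\sum_{1\le n<N}\mu(n)t(n^2)=o(N).
\]
\end{theorem}

Given an integer $b\ge2$, call $g:\N\to\U$ \emph{strongly $b$-multiplicative} if $g(bn+u)=g(n)g(u)$ whenever $n\in\N$ and $0\le u<b$.

\begin{theorem}[\cite{DMRS}]\label{Th2}
For every $b\ge2$ and every strongly $b$-multiplicative $g:\N\to\U$,
\[
\sum_{1\le n<N}\mu(n)g(n^2)=o(N).
\]
\end{theorem}

Theorem~\ref{Th1} follows by taking $g(n)=1$ and $g(n)=1-2t(n)$ and subtracting.

\subsection{Strongly $b$-Multiplicative Functions}
The definition gives $g(0)=1$ and shows that $g(n)$ is the product of the values of $g$ at the digits of $n$. In particular, $g$ is strongly $B$-multiplicative for every power $B>1$ of $b$. Non-periodicity will be used only through the next lemma.

\begin{lemma}\label{Le1}
If $g$ is not periodic and $Q\ge1$ is coprime to $b$, then there is an integer $m\ge1$ with
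\begin{equation}\label{eq:m}
g(Qm+1)\ne g(Qm)g(1).
\end{equation}
\end{lemma}

\begin{proof}
Some $n$ satisfies $g(n+1)\ne g(n)g(1)$. Otherwise $g(n)=g(1)^n$ for all $n$, and $g(1)^b=g(b)=g(1)$ would give $g$ the period $b-1$. Take a power $B>n+1$ of $b$ and solve $Qm=Bh+n$ with $m\ge1$ and $h\ge0$. Then
\[
g(Qm+1)=g(h)g(n+1)\ne g(h)g(n)g(1)=g(Qm)g(1).\qedhere
\]
\end{proof}

\subsection{Plan of the Proof}
As in~\cite{DMRS}, the Daboussi--K\'atai criterion reduces the non-periodic case to showing that $g(Pn^2)\overline{g(Qn^2)}$ has mean zero, where $P=p^2$ and $Q=q^2$. We take differences twice, once to remove the high digits and once to remove the low ones. This device is due to Mauduit and Rivat~\cite{MR2009,MR2018}.

The first simplification is to keep the number $k$ of remaining digits \emph{fixed} as $N\to\infty$. These digits contribute a fixed step function of $n^2/L$, where $L$ is a power of $b$ comparable to $N$, so Weyl's criterion replaces the sum by an integral (Section~\ref{sec:proof}).

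The second is to show directly that this integral tends to zero as $k\to\infty$ (Section~\ref{sec:corr}). We look at positions where a carry arrives under multiplication by $Q$ but not under multiplication by $P$. Switching the digit at such a position multiplies the integrand by a constant different from $1$. A comparison of carries that differ only for $Q$ also underlies \cite[Lemma~3]{DMRS}. Gaining a constant factor from each of many separated blocks of digits is a familiar idea; compare \cite{B,KW,Ko}.

Apart from Weyl's criterion and the divergence of $\sum_p 1/p$, we quote two classical facts. The first is the prime number theorem in arithmetic progressions, in the form that periodic sequences are orthogonal to $\mu$ (see~\cite{D}). The second is van der Corput's estimate \cite[Theorem~2.2]{GK}: if $\phi$ is a real quadratic polynomial with $|\phi''|=\lambda>0$, and $X\ge1$, then
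\begin{equation}\label{eq:vdc}
\sum_{0\le u<X}\e(\phi(u))\ll X\lambda^{1/2}+\lambda^{-1/2}.
\end{equation}

\section{Correlation bounds}\label{sec:corr}

Let $g$ be non-periodic, let $0\le P<Q$ be integers with $\gcd(Q,b)=1$, and fix $m$ as in Lemma~\ref{Le1}. After replacing $b$ by one of its powers we may assume that
\begin{equation}\label{eq:b}
b>Qm+1\qquad\text{and}\qquad b>3Q^2.
\end{equation}
For $k\ge1$ and real $x,z$ put
\[
G_k(x)=\prod_{j=1}^k g(x_j),\qquad
F_k(x)=G_k(Px)\overline{G_k(Qx)},\qquad
D_k(x,z)=F_k(x+z)\overline{F_k(x)}.
\]
In each variable these are $1$-periodic step functions of modulus $1$.

\begin{proposition}\label{Pr1}
For every bounded interval $J$,
\[
\Delta_k(J):=\E_{c<b^k}\left|\int_J D_k(x,c/b^k)\,dx\right|\longrightarrow0\qquad(k\to\infty).
\]
\end{proposition}

\begin{proof}
Up to a set of arbitrarily small measure, $J$ is a finite disjoint union of intervals $[ib^{-d},(i+1)b^{-d})$ with $i\in\Z$ and $d\in\N$. We may therefore assume that $J$ is one such interval, and that $k>d$. Choose $x\in J$ and $z\in\{c/b^k:0\le c<b^k\}$ uniformly and independently. The digits $x_j$ ($j>d$) and $z_j$ ($j\le k$) are then independent and uniform.

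Put $v=\lceil b/Q\rceil$. Call a position $j\in\{d+1,d+3,\ldots\}$ with $j<k$ \emph{free} if
\[
x_j\in\{0,m\},\qquad x_{j+1}=0,\qquad bz_j+z_{j+1}=v.
\]
These are $\lfloor(k-d)/2\rfloor$ independent events, each of probability $2b^{-4}$.

At a free position $j$ we have
\[
b^jx=bA+x_j+\tau,\qquad b^j(x+z)=bA'+x_j+\tau',
\]
where the integers $A,A'$ and the real numbers $\tau,\tau'$ do not depend on the digit $x_j$, and where, by~\eqref{eq:b},
\[
0\le\tau<\frac1b,\qquad
\frac1Q\le\frac vb\le\tau'<\frac{v+2}b<\frac1Q+\frac1{Q^2}.
\]
Since $P\le Q-1$, it follows that
\[
\lfloor P\tau\rfloor=\lfloor Q\tau\rfloor=\lfloor P\tau'\rfloor=0,\qquad \lfloor Q\tau'\rfloor=1.
\]
As $Qx_j+1<b$, the $j$-th digits of $Px$, $Qx$, $P(x+z)$, $Q(x+z)$ are therefore
\[
Px_j,\qquad Qx_j,\qquad Px_j,\qquad Qx_j+1,
\]
and their other digits are the same for $x_j=0$ as for $x_j=m$. Thus $x_j$ enters $D_k(x,z)$ only through the factor $g(Qx_j)\overline{g(Qx_j+1)}$. Switching $x_j$ from $0$ to $m$ multiplies $D_k(x,z)$ by
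\[
\omega=g(Qm)g(1)\overline{g(Qm+1)},
\]
and $\omega\ne1$ by~\eqref{eq:m}. Hence $\kappa=|1+\omega|/2<1$.

Such a switch does not change the set $S$ of free positions. Condition on $z$, on $S$, and on the digits of $x$ outside $S$. The digits $x_j$ with $j\in S$ are then independent and uniform on $\{0,m\}$, so the conditional mean of $D_k(x,z)$ has modulus $\kappa^{|S|}$ (with $0^0=1$). By the triangle inequality,
\[
\frac{\Delta_k(J)}{|J|}\le\E\kappa^{|S|}=\bigl(1-2b^{-4}(1-\kappa)\bigr)^{\lfloor(k-d)/2\rfloor}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Th2}}\label{sec:proof}

We begin with two standard lemmas. The first is van der Corput's inequality with two shifts.

\begin{lemma}\label{Le2}
Let $a:\N\to\U$, let $H\ge2$ and $M,N\ge1$ be integers, and put
\[
C(r,s)=\E_{n<N}a(n)\,\overline{a(n+sM)}\,\overline{a(n+r)}\,a(n+r+sM).
\]
Then
\[
\Bigl|\E_{n<N}a(n)\Bigr|^4\le\frac2H+\max_{1\le r,s<H}|C(r,s)|+O\Bigl(\frac{HM}N\Bigr).
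\]
\end{lemma}

\begin{proof}
Write $a_{ij}=a(n+i+jM)$ for $0\le i,j<H$. The mean of $a_{ij}$ over $n<N$ is $\E_{n<N}a(n)+O(HM/N)$. For each $n$, two applications of the Cauchy--Schwarz inequality give
\[
\Bigl|\E_{i,j}a_{ij}\Bigr|^4\le\Bigl(\E_{j,j'}\E_i a_{ij}\overline{a_{ij'}}\Bigr)^2
\le\E_{i,i',j,j'}a_{ij}\,\overline{a_{ij'}}\,\overline{a_{i'j}}\,a_{i'j'}.
\]
Average over $n$ and use H\"older's inequality on the left. The terms with $i=i'$ or $j=j'$ contribute at most $2/H$. Every other term has mean $C(|i-i'|,|j-j'|)$ or its conjugate, up to $O(HM/N)$.
\end{proof}

\begin{lemma}\label{Le3}
Fix integers $r\ge1$ and $0\le c<K$, a real $\theta>0$, and $1$-periodic step functions $U,V$. If $N,L\to\infty$ with $N/L\to\theta$, then
\[
\E_{\substack{n<N\\ n\equiv c\bmod K}}U\Bigl(\frac{n^2}L\Bigr)V\Bigl(\frac{(n+r)^2}L\Bigr)
\longrightarrow\frac1{2r\theta}\int_0^1U(x)\int_x^{x+2r\theta}V(y)\,dy\,dx.
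\]
\end{lemma}

\begin{proof}
Both sides integrate $U(x)V(y)$ against a probability measure on $(\R/\Z)^2$, and the measure on the right is absolutely continuous. By Weyl's criterion it suffices to check the convergence for $U(x)=\e(hx)$ and $V(y)=\e(h'y)$ with $h,h'\in\Z$.

If $h+h'\ne0$, the right side is $0$. On the left put $n=c+Ku$. The phase has second derivative $2(h+h')K^2/L$ in $u$, so the mean tends to $0$ by~\eqref{eq:vdc}. If $h+h'=0$, the phase is $2h'r\theta n/N+o(1)$ uniformly in $n<N$. The mean then tends to $\int_0^1\e(2h'r\theta u)\,du$, which is the right side.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{Pr2}
Let $g:\N\to\U$ be strongly $b$-multiplicative and not periodic, and let $0\le P<Q$ be integers with $\gcd(Q,b)=1$. Then
\[
\sum_{n<N}g(Pn^2)\overline{g(Qn^2)}=o(N).
\]
\end{proposition}

\begin{proof}
We may assume~\eqref{eq:b} and use the notation of Section~\ref{sec:corr}. Put $a(n)=g(Pn^2)\overline{g(Qn^2)}$ and $\sigma=\limsup_N|\E_{n<N}a(n)|$. From now on $N$ runs through a sequence along which $|\E_{n<N}a(n)|\to\sigma$ and $N/b^{\lfloor\log_bN\rfloor}$ tends to a limit $\theta_0\in[1,b]$.

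Fix integers $H,\rho,k\ge2$ and set
\[
\theta=\theta_0b^{-\rho},\qquad K=b^k,\qquad L=b^{\lfloor\log_bN\rfloor+\rho},\qquad M=L/K,
\]
where $k$ is so large that $\theta K>2H$. Then $N/L\to\theta$ and $M/N\to1/(\theta K)$. For large $N$, the number $M$ is a power of $b$ divisible by $K$, and $2HM\le N$. We estimate the means $C(r,s)$ of Lemma~\ref{Le2} for $1\le r,s<H$.

Splitting the digits of $u\in\N$ into three blocks gives $g(u)=g(u\bmod M)\,G_k(u/L)\,g(\lfloor u/L\rfloor)$. Hence
\[
a(n)=\alpha(n)\,F_k(n^2/L)\,\beta(n),
\]
where $\alpha:\N\to\U$ has period $M$ and $\beta(n)=g(\lfloor Pn^2/L\rfloor)\overline{g(\lfloor Qn^2/L\rfloor)}$. The four factors $\alpha$ in $C(r,s)$ cancel by periodicity. On $[0,2N]$ the two integer parts in $\beta$ are non-decreasing and at most $4QN^2/L$, so $\beta$ changes value $O(QN^2/L)$ times there. Consequently
\[
\beta(n+r)=\beta(n)\qquad\text{and}\qquad\beta(n+r+sM)=\beta(n+sM)
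\]
for all but $O(HQN^2/L)$ integers $n<N$, and when these equalities hold the factors $\beta$ cancel too. Since $K\mid M$, we have $(n+sM)^2/L\equiv n^2/L+2sn/K\pmod1$ for every $n$. Therefore
\[
C(r,s)=\E_{n<N}\overline{D_k\Bigl(\frac{n^2}L,\frac{2sn}K\Bigr)}\,D_k\Bigl(\frac{(n+r)^2}L,\frac{2s(n+r)}K\Bigr)+O\Bigl(\frac{HQN}L\Bigr).
\]

On each class $n\equiv c\bmod K$ the second arguments of $D_k$ are constant modulo $1$, so Lemma~\ref{Le3} applies. Using $|D_k|=1$ for the first factor, we obtain
\begin{align*}
\limsup_N|C(r,s)|
&\le\frac1{2r\theta}\int_0^1\E_{c<K}\left|\int_x^{x+2r\theta}D_k\Bigl(y,\frac{2s(c+r)}K\Bigr)dy\right|dx+O(HQ\theta)\\
&\le\frac s{r\theta}\int_0^1\Delta_k([x,x+2r\theta])\,dx+O(HQ\theta),
\end{align*}
because $c\mapsto2s(c+r)$ is at most $2s$-to-one modulo $K$. Lemma~\ref{Le2} now yields
\[
\sigma^4\ll\frac1H+HQ\theta+\frac H{\theta b^k}+\frac H\theta\max_{1\le r<H}\int_0^1\Delta_k([x,x+2r\theta])\,dx.
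\]
Let $k\to\infty$. The integrals tend to $0$ by Proposition~\ref{Pr1} and dominated convergence, as $\Delta_k(J)\le|J|$. This leaves $\sigma^4\ll1/H+HQ\theta_0b^{-\rho}$. Letting $\rho\to\infty$ and then $H\to\infty$ gives $\sigma=0$.
\end{proof}

The case $P=0$, $Q=1$ says that $g(n^2)$ has mean zero. So the argument also reproves, without an error term, the result of~\cite{MR2009} that the base-$b$ sum of digits of $n^2$ is equidistributed to every modulus coprime to $b-1$.

The last ingredient is the criterion of \cite{Ka,BSZ}. We include K\'atai's proof for completeness.

\begin{lemma}[Daboussi--K\'atai]\label{Le4}
Let $f:\N\to\U$ satisfy $\sum_{n\le x}f(pn)\overline{f(qn)}=o(x)$ for all primes $q>p>b$. Then $f$ is orthogonal to $\mu$.
\end{lemma}

\begin{proof}
Here $n\ge1$, and $p,q$ run through a fixed finite set of primes greater than $b$ with $\ell=\sum_p1/p\ge1$. Let $w(n)$ count those that divide $n$. Expanding the square gives $\sum_{n\le N}(w(n)-\ell)^2\le\ell N+o(N)$. Moreover $\mu(pn)=-\mu(n)$ unless $p\mid n$, and $\sum_p1/p^2<1$. For large $N$ we thus have, by the Cauchy--Schwarz inequality,
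\begin{align*}
\ell\sum_{n\le N}\mu(n)f(n)&=\sum_{n\le N}w(n)\mu(n)f(n)+O(\sqrt\ell\,N)\\
&=-\sum_{n\le N}\mu(n)\sum_{p\le N/n}f(pn)+O(\sqrt\ell\,N).
\end{align*}
By the same inequality and the hypothesis, the squared modulus of the double sum is at most
\[
N\sum_{p,q}\ \sum_{n\le N/\max(p,q)}f(pn)\overline{f(qn)}\le\ell N^2+o(N^2).
\]
Hence $\limsup_N\frac1N\bigl|\sum_{n\le N}\mu(n)f(n)\bigr|\ll\ell^{-1/2}$, and $\ell$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
If $g$ is periodic, then so is $g(n^2)$, and the prime number theorem in arithmetic progressions gives the result. Otherwise, Proposition~\ref{Pr2} with $P=p^2$ and $Q=q^2$ shows that $f(n)=g(n^2)$ satisfies the hypothesis of Lemma~\ref{Le4}.
\end{proof}

\end{document}
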